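# A short proof of the diffusion limit for batch-sampling load balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja and Friedlander proved a functional central limit theorem in $\ell_2$ for $n$ queues in which each request is sent to the $k$ shortest of $L$ sampled queues. We give a short proof. It rests on two facts: the drift is a continuous polynomial on $\ell_1$, and each queue moves by at most a Poisson number of steps. The proof needs weaker hypotheses and gives convergence in the stronger $\ell_1$ topology. The second-moment assumption on the limiting initial law $p$ is replaced by $\sum_j\sqrt{p_j}<\infty$, which is also necessary for convergence in $\ell_1$.

## 1. Setting and results

### The model

Fix $\lambda,T>0$ and integers $1\le k\le L$. There are $n\ge L$ queues with nonrandom initial lengths. Requests arrive as a Poisson process of rate $n\lambda$. Each request samples $L$ distinct queues uniformly and adds one job to each of the $k$ shortest, with ties broken arbitrarily. Each queue has an independent Poisson service clock of rate $k$, whose rings remove one job if there is one. Let $\pi^n_j(t)$ be the fraction of queues of length $j$ at time $t$.

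Sequences are indexed by $\mathbb N_0$, with unit vectors $e_j$ and the convention $x_{-1}=0$. Square roots and absolute values of sequences are taken coordinatewise. We write $\|\cdot\|$ for the $\ell_1$ norm and $\|y\|_T=\sup_{t\le T}\|y(t)\|$. Let $S\subset\ell_1$ be the set of probability vectors. On $S$, weak convergence and norm convergence coincide, by Scheffé's lemma. Path spaces $D$ carry the Skorokhod topology. Put
$$
H=\Big\{x:\ \|x\|_H^2:=\sum_j (j+1)^2x_j^2<\infty\Big\},\qquad H_0=\Big\{x\in H:\ \sum_jx_j=0\Big\}.
$$
By Cauchy–Schwarz,
$$
\|x\|\le 2\|x\|_H,\qquad \sum_{j\ge m}|x_j|\le m^{-1/2}\|x\|_H\quad(m\ge1).\tag{1}
$$

For $u\in\mathbb N_0^L$ with increasing rearrangement $u_{(1)}\le\dots\le u_{(L)}$, let
$$
\Delta_u=\sum_{\alpha=1}^k\big(e_{u_{(\alpha)}+1}-e_{u_{(\alpha)}}\big).
$$
Let $\delta_i=e_{i-1}-e_i$ for $i\ge1$, and $\delta_0=0$. A request that sees the lengths $u$ changes $\pi^n$ by $\Delta_u/n$. A service at a queue of length $i$ changes it by $\delta_i/n$. For $r\in\ell_1$, write $r^{\otimes L}(u)=r_{u_1}\cdots r_{u_L}$ and define
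$$
\begin{aligned}
F(r)&=\lambda\sum_u r^{\otimes L}(u)\,\Delta_u+k\sum_i r_i\,\delta_i,\\
\Phi(r)&=\lambda\sum_u r^{\otimes L}(u)\,\Delta_u\Delta_u^{\mathsf T}+k\sum_i r_i\,\delta_i\delta_i^{\mathsf T}.
\end{aligned}\tag{2}
$$

Given $p\in S$, let $\pi$ solve $\dot\pi=F(\pi)$ with $\pi(0)=p$, and set
$$
X^n=\sqrt n\,(\pi^n-\pi).
$$
The limit equation is
$$
X(t)=\xi+\int_0^tA(s)X(s)\,ds+M(t),\qquad M(t)=\int_0^t\Phi(\pi(s))^{1/2}\,dW(s),\tag{3}
$$
where $A(s)=DF(\pi(s))$ and $W$ is a cylindrical Brownian motion on $\ell_2$. By (2), the operators $\Phi(\pi(s))$ are nonnegative, continuous in $s$, and of bounded trace. So $M$ is a continuous centered Gaussian martingale in $\ell_2$, with
$$
\langle M_i,M_j\rangle_t=\int_0^t\Phi_{ij}(\pi(s))\,ds .
$$

These are the coefficients of [3], left unexpanded. Grouping the $u$ by their rearrangement gives the formula for $\Phi$ there. The quantity $L!\,\bar\zeta(j,r)$ in the drift of [3] equals
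$$
\sum_u r^{\otimes L}(u)\,\#\{\alpha\le k:u_{(\alpha)}=j\}.
$$
To see this, group the $u$ that have $i_1$ entries below $j$ and $i_2$ entries equal to $j$; for these the count is $\min(i_2,(k-i_1)_+)$. The boundary term printed as $r_0e_0$ in [3, (2.4)] should read $kr_0e_0$, as the generator shows. Our $DF(r)x$ and $H_0$ are called $G(x,r)$ and $\tilde\ell_2$ in [3].

### Known results

The theorem to be proved is the following.

**Theorem A** (Budhiraja–Friedlander [3, Theorem 2.4 and Proposition 2.3]). *Suppose that $\pi^n(0)\to p$ in $S$, that $X^n(0)\to\xi$ in $\ell_2$, and that*
$$
\sup_n\sum_jj^2\pi^n_j(0)<\infty,\qquad \sup_n\sum_jj^2X^n_j(0)^2<\infty .
$$
*Then (3) has an adapted solution $X$ with paths in $C([0,T],\ell_2)$ and values in $H_0$. It is unique in this class, pathwise and in law, and $X^n\Rightarrow X$ in $D([0,T],\ell_2)$.*

The proof in [3] is the only one I know in this generality. It expands the drift and the brackets into nested combinatorial sums and propagates moments of $\pi^n$. It then verifies Hilbert-space tightness criteria, proves uniform integrability, and identifies limit points by a martingale representation theorem.

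For $k=1$, Graham [7] had earlier proved a functional central limit theorem for the tail fractions. He used a compactness–uniqueness argument in weighted Hilbert spaces with the weak topology. Luczak and Norris [8] gave a strong approximation, also for $k=1$.

Barbour and Luczak [1] treat general population processes with countably many types in weighted $\ell_1$ norms, with error rates. They use semigroups and the Komlós–Major–Tusnády coupling. They assume moments of higher order than Theorem A provides.

### What is new

**Theorem 1.** *Let $p\in S$.*

*(a) The equation $\dot\pi=F(\pi)$, $\pi(0)=p$, has a unique solution in $C([0,T],S)$. If $\pi^n(0)\to p$, then $\mathbb E\|\pi^n-\pi\|_T\to0$.*

*(b) Suppose that $\sum_j\sqrt{p_j}<\infty$ and $X^n(0)\to\xi$ in $\ell_1$. Then for any given $W$, equation (3) has a unique solution $X$ with paths in $C([0,T],\ell_1)$. It is adapted, and $X^n\Rightarrow X$ in $D([0,T],\ell_1)$.*

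Part (a) recovers the law of large numbers of [3]. Part (b) has weaker hypotheses and a stronger mode of convergence than Theorem A, which we deduce in Section 3. Section 4 shows that the condition on $p$ is necessary.

The main contribution is the proof. Its outline is Kurtz's finite-dimensional one [5, Chapter 11], also followed in [1]: linearize the drift, pass to the limit in the noise, and apply a continuous solution map. The new ingredient is the coordinatewise noise bound (12), which depends only on the initial state. It replaces the moment, tightness and uniform integrability arguments of [3]. No combinatorial expansion or identification of subsequential limits is needed.

Two further ideas have precedents. Graham [6] used the total variation norm for the fluid equation. The condition $\sum_j\sqrt{p_j}<\infty$ is the Borisov–Durst condition from the theory of i.i.d. empirical measures; see [4].

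Besides elementary tools such as Dynkin's formula and the inequalities of Doob and Gronwall, we use two textbook facts.

**(F1) Finite-dimensional martingale central limit theorem** [5, Theorem 7.1.4]. Let $Y^n$ be square-integrable $\mathbb R^m$-valued martingales starting at $0$, with continuous predictable brackets and with jumps bounded by constants tending to $0$. Let $Y$ be a continuous martingale starting at $0$ with deterministic brackets. If $\langle Y^n_i,Y^n_j\rangle_t\to\langle Y_i,Y_j\rangle_t$ in probability for all $i,j,t$, then $Y^n\Rightarrow Y$ in $D([0,T],\mathbb R^m)$.

**(F2) Approximation** [2, Theorem 3.2]. In a separable metric space, suppose that $Y^{n,m}\Rightarrow Y^{(m)}$ as $n\to\infty$ and $Y^{(m)}\Rightarrow Y$ as $m\to\infty$. If $\lim_m\limsup_n\mathbb E\,d(Y^{n,m},Y^n)=0$, then $Y^n\Rightarrow Y$.

## 2. Proof of Theorem 1

Constants $C$ depend only on $\lambda,k,L,T$. Put $c=\lambda L+k$, and let $\nu_j(u)$ be the number of entries of $u$ equal to $j$. In this section we use only the following evident properties of the coordinates of $\Delta_u$:
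$$
-\nu_j(u)\le\Delta_u(j)\le\nu_{j-1}(u),\qquad \sum_j\Delta_u(j)=0.\tag{4}
$$

The letter $V$ stands for either $\ell_1$ or $H$. The case $V=H$ is needed only in Section 3. On $V$, shifting a sequence by $d\in\mathbb Z$ places is an operator of norm at most $1+|d|$.

### Step 1. The drift is a polynomial

Define the symmetric multilinear map
$$
B(x^1,\dots,x^L)=\sum_u x^1_{u_1}\cdots x^L_{u_L}\,\Delta_u .
$$
By (4),
$$
|B(x^1,\dots,x^L)_j|\le\sum_{\alpha=1}^L\big(|x^\alpha_{j-1}|+|x^\alpha_j|\big)\prod_{\beta\ne\alpha}\|x^\beta\|.\tag{5}
$$
By (1) and the boundedness of shifts, $B:V^L\to V$ is bounded. So is the linear map $x\mapsto\sum_ix_i\delta_i$ on $V$. Hence
$$
F(r)=\lambda B(r,\dots,r)+k\sum_ir_i\delta_i
$$
is a continuous polynomial on $V$. In particular, $DF(r)$ is a bounded operator on $V$ that depends continuously on $r\in V$. Taking $V=\ell_1$ and expanding by multilinearity, we get for $r,q\in S$
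$$
\|F(r)-F(q)\|\le C\|r-q\|,\qquad \|F(r)-F(q)-DF(q)(r-q)\|\le C\|r-q\|^2.\tag{6}
$$

For $r\in S$, (4) gives $F_j(r)\ge-cr_j$ and $\sum_jF_j(r)=0$. Thus $\Gamma(r)=r+F(r)/c$ is a Lipschitz map of $S$ into itself. The differential equation for $\pi$ is equivalent to
$$
\pi(t)=e^{-ct}p+\int_0^tce^{-c(t-s)}\,\Gamma(\pi(s))\,ds.\tag{7}
$$
The right side is an average of elements of $S$. So Picard iteration stays in $C([0,T],S)$ and converges to the unique solution.

### Step 2. The martingale

When the empirical distribution is $r$, let $\mu^n_r$ be the law of the lengths of $L$ queues drawn in order without replacement. Each marginal of $\mu^n_r$ is $r$. Define $F^n$ and $\Phi^n$ by (2), with $\mu^n_r$ in place of $r^{\otimes L}$.

Sampling without replacement is sampling with replacement conditioned on no repetition, and a repetition has probability at most $\binom L2/n$. Hence $\|\mu^n_r-r^{\otimes L}\|\le L^2/n$. Also $\|r^{\otimes L}-q^{\otimes L}\|\le L\|r-q\|$ for $q\in S$. Since $\|\Delta_u\|\le 2L$, it follows that
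$$
\|F^n(r)-F(r)\|\le C/n,\qquad |\Phi^n_{ij}(r)-\Phi_{ij}(q)|\le C\big(1/n+\|r-q\|\big).\tag{8}
$$

The chain $\pi^n$ has bounded total jump rate. Dynkin's formula therefore gives
$$
X^n(t)=X^n(0)+\sqrt n\int_0^t\big[F^n(\pi^n(s))-F(\pi(s))\big]ds+M^n(t),\tag{9}
$$
where the coordinates of $M^n$ are square-integrable martingales starting at $0$. Their jumps have size at most $L/\sqrt n$, and
$$
\langle M^n_i,M^n_j\rangle_t=\int_0^t\Phi^n_{ij}(\pi^n(s))\,ds .
$$

Write $\bar r_j=r_{j-1}+r_j+r_{j+1}$. By (4), $\Delta_u(j)^2\le L(\nu_{j-1}(u)+\nu_j(u))$. Under both sampling laws $\nu_j$ has mean $Lr_j$. The service term contributes at most $k(r_j+r_{j+1})$ to the $j$th diagonal entry. Hence
$$
\Phi^n_{jj}(r)\le C\bar r_j,\qquad \Phi_{jj}(r)\le C\bar r_j.\tag{10}
$$

### Step 3. The key estimate, and part (a)

Whatever the state of the system, a given queue is sampled at rate $\lambda L$ and its service clock rings at rate $k$. The number $N$ of these events in $[0,T]$ is Poisson with mean $cT$. Each event changes the length of the queue by at most one. So a queue of initial length $i$ can have length in $\{j-1,j,j+1\}$ at a time $t\le T$ only if $N\ge|j-i|-1$.

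Put
$$
b_d=\mathbb P(N\ge|d|-1)^{1/2}\quad(d\in\mathbb Z),\qquad (Kx)_j=\sum_{i\ge0}b_{j-i}\,x_i .
$$
Since $\sum_d(1+|d|)b_d<\infty$, the operator $K$ is bounded on $V$. Averaging over the $n$ queues gives
$$
\mathbb E\,\bar\pi^n_j(t)\le\sum_ib_{j-i}^2\,\pi^n_i(0)\le\big(K\sqrt{\pi^n(0)}\big)_j^2 .\tag{11}
$$
Doob's inequality, (10) and (11) now give the key estimate
$$
\boxed{\ \Big(\mathbb E\sup_{t\le T}M^n_j(t)^2\Big)^{1/2}\le C\,\big(K\sqrt{\pi^n(0)}\big)_j\ }\tag{12}
$$

Summing over $j$ with Minkowski's inequality yields $(\mathbb E\|M^n\|_T^2)^{1/2}\le C\|\sqrt{\pi^n(0)}\|$. By (6), (8), (9) and Gronwall's inequality,
$$
\|X^n\|_T\le C\big(\|X^n(0)\|+\|M^n\|_T+n^{-1/2}\big).
$$
As $\|\sqrt{\pi^n(0)}\|\ge1$, we obtain
$$
\big(\mathbb E\|X^n\|_T^2\big)^{1/2}\le C\Big(\|X^n(0)\|+\big\|\sqrt{\pi^n(0)}\big\|\Big).\tag{13}
$$

Every nonzero coordinate of $r=\pi^n(0)$ lies in $[1/n,1]$. Therefore
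$$
\sqrt{r_j/n}\le\min(r_j,n^{-1/2})\le|r_j-p_j|+\min(p_j,n^{-1/2}).
$$
Dividing (13) by $\sqrt n$ gives
$$
\mathbb E\|\pi^n-\pi\|_T\le C\Big(\|\pi^n(0)-p\|+\sum_j\min(p_j,n^{-1/2})\Big).
$$
The last sum tends to $0$ by dominated convergence. This proves (a).

From now on assume the hypotheses of (b). They imply $\pi^n(0)\to p$, so (a) applies.

### Step 4. The limit equation

Let $V$ be such that $\sqrt p\in V$ and $\xi\in V$. By hypothesis this holds for $V=\ell_1$. We show that (3) has a unique solution with paths in $C([0,T],V)$.

Letting $n\to\infty$ in the first inequality of (11) gives $\bar\pi_j(t)\le\sum_i b_{j-i}^2p_i\le(K\sqrt p)_j^2$. Using $\pi_j\le\sqrt{\pi_j}$, and then (10) with Doob's inequality, we get
$$
\sup_{t\le T}\pi_j(t)\le(K\sqrt p)_j,\qquad \Big(\mathbb E\sup_{t\le T}M_j(t)^2\Big)^{1/2}\le C(K\sqrt p)_j .
$$
So the sequences $(\sup_t\pi_j(t))_j$ and, almost surely, $(\sup_t|M_j(t)|)_j$ belong to $V$. All coordinates of $\pi$ and $M$ are continuous. By dominated convergence, $\pi$ and $M$ have paths in $C([0,T],V)$. By Step 1, $A(t)$ is then a norm-continuous family of bounded operators on $V$.

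For each $y\in D([0,T],V)$, Picard iteration gives a unique solution $x=\Lambda y\in D([0,T],V)$ of
$$
x(t)=y(t)+\int_0^tA(s)x(s)\,ds .
$$
The map $\Lambda$ is linear, and $\Lambda y-y$ is a continuous path. Thus $X=\Lambda(\xi+M)$ is the unique solution of (3) in $C([0,T],V)$. It is adapted because the Picard iterates are.

The map $\Lambda$ is also continuous on $D([0,T],\ell_1)$. Indeed, Gronwall's inequality gives
$$
\|\Lambda y-y\|_T\le C\int_0^T\|y(s)\|\,ds .
$$
If $y_m\to y$ in the Skorokhod topology, then $\int_0^T\|y_m-y\|\,ds\to0$. By linearity, the continuous paths $\Lambda y_m-y_m$ converge uniformly to $\Lambda y-y$. Hence $\Lambda y_m\to\Lambda y$.

### Step 5. The noise converges

We have
$$
\sqrt{\pi^n(0)}\le\sqrt p+|X^n(0)|\qquad\text{coordinatewise.}\tag{14}
$$
To check this, let $r=\pi^n(0)$. If $r_j=0$ there is nothing to prove. Otherwise $r_j\ge1/n$, and
$$
\sqrt{r_j}-\sqrt{p_j}=\frac{r_j-p_j}{\sqrt{r_j}+\sqrt{p_j}}\le\sqrt n\,|r_j-p_j| .
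$$

Let $P_m$ be the projection onto the coordinates $j<m$. By (8) and part (a), $\langle M^n_i,M^n_j\rangle_t\to\langle M_i,M_j\rangle_t$ in probability. So (F1) gives $P_mM^n\Rightarrow P_mM$ for each $m$. By Step 4, $\|M-P_mM\|_T\to0$ almost surely. By (12), (14) and the continuity of $K$ on $\ell_1$,
$$
\limsup_n\mathbb E\|M^n-P_mM^n\|_T\le C\sum_{j\ge m}\big(K(\sqrt p+|\xi|)\big)_j\xrightarrow[m\to\infty]{}0 .
$$
The Skorokhod distance is at most the uniform distance, so (F2) gives $M^n\Rightarrow M$ in $D([0,T],\ell_1)$.

### Step 6. Linearization

Equation (9) says that $X^n=\Lambda\big(X^n(0)+M^n+R^n\big)$, where
$$
R^n(t)=\sqrt n\int_0^t\big[F^n(\pi^n)-F(\pi)-DF(\pi)(\pi^n-\pi)\big](s)\,ds .
$$
By (6) and (8),
$$
\|R^n\|_T\le Cn^{-1/2}\big(1+\|X^n\|_T^2\big).
$$
By (13) and (14), $\sup_n\mathbb E\|X^n\|_T^2<\infty$, so $\mathbb E\|R^n\|_T\to0$. Hence $X^n(0)+M^n+R^n\Rightarrow\xi+M$. The continuity of $\Lambda$ gives
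$$
X^n\Rightarrow\Lambda(\xi+M)=X\quad\text{in }D([0,T],\ell_1).\qquad\blacksquare
$$

## 3. Proof of Theorem A

**Convergence.** The hypotheses say that $\sqrt{\pi^n(0)}$ and $X^n(0)$ are bounded in $H$. By Fatou's lemma, $\sqrt p$ and $\xi$ belong to $H\subset\ell_1$. The tail bound in (1) upgrades the coordinatewise convergence $X^n(0)\to\xi$ to convergence in $\ell_1$. So Theorem 1(b) applies. Since $\|\cdot\|_2\le\|\cdot\|$, we get $X^n\Rightarrow X$ in $D([0,T],\ell_2)$.

**The limit lies in the stated class.** Step 4 with $V=H$ gives a solution with paths in $C([0,T],H)$. It equals $X$, by uniqueness in $C([0,T],\ell_1)$. Every $X^n$ takes values in the closed subspace $\{x:\sum_jx_j=0\}$ of $\ell_1$, so the limit $X$ does too. Thus, almost surely, $X\in C([0,T],H_0)$.

**Uniqueness in that class.** A competing solution is assumed continuous only in $\ell_2$, so one more estimate is needed. As in [3], we use the zero-sum condition to replace a tail sum by a finite sum.

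Fix $j$, $x\in H_0$ and $r=\pi(t)$. Replacing an entry of $u$ that exceeds $j$ by $j+1$ does not change $\Delta_u(j)$. Since $\sum_{i>j}x_i=-\sum_{i\le j}x_i$, it follows that $B(x,r,\dots,r)_j=B(x',r,\dots,r)_j$, where
$$
x'=\Big(x_0,\dots,x_j,-\sum_{i\le j}x_i,0,0,\dots\Big),\qquad \|x'\|\le2\sqrt{j+1}\,\|x\|_2 .
$$
By (5),
$$
|B(x,r,\dots,r)_j|\le|x_{j-1}|+|x_j|+2L\sqrt{j+1}\,(r_{j-1}+r_j)\,\|x\|_2 .
$$
Now $A(t)x=\lambda L\,B(x,r,\dots,r)+k\sum_ix_i\delta_i$. Hence
$$
\|A(t)x\|_2\le C\big(1+\|\pi(t)\|_H\big)\|x\|_2\qquad(x\in H_0),
$$
and $\sup_t\|\pi(t)\|_H<\infty$ by Step 4.

Let $Z$ be the difference of two solutions in the stated class, driven by the same $W$. It is $H_0$-valued and $\ell_2$-continuous, and $Z(t)=\int_0^tA(s)Z(s)\,ds$. Gronwall's inequality in $\ell_2$ gives $Z=0$. So on any probability space, every solution in the class equals $\Lambda(\xi+M)$. This proves pathwise uniqueness and uniqueness in law. $\blacksquare$

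## 4. The square-root condition is sharp

This section is not needed for Theorem A.

Every $p\in S$ with $\sum_j\sqrt{p_j}<\infty$ can occur in Theorem 1(b). Start with $\lfloor np_j\rfloor$ queues of length $j$ for each $j\ge1$, and leave the rest empty. Then
$$
\|X^n(0)\|\le2\sum_j\sqrt n\,\min(p_j,1/n)\to0,
$$
since the $j$th term tends to $0$ and is at most $\sqrt{p_j}$. This covers, for example, $p_j\propto(j+1)^{-\gamma}$ with $2<\gamma\le3$, which Theorem A excludes. The converse also holds.

**Proposition 2.** *If $X^n$ converges in law in $D([0,T],\ell_1)$, then $\sum_j\sqrt{p_j}<\infty$.*

*Proof.* The variables $\|X^n\|_T$ are tight, and in particular $\pi^n(0)\to p$. By (6), (8) and (9), $\|M^n(T)\|\le C(1+\|X^n\|_T)$. Choose $\rho<\infty$ such that $\mathbb P(\|M^n(T)\|\le\rho)\ge3/4$ for all $n$.

The convergence $P_mM^n\Rightarrow P_mM$ in Step 5 required only $\pi^n(0)\to p$. Applying the portmanteau theorem and then letting $m\to\infty$, we find that the event $\Omega_0=\{\sum_j|M_j(T)|\le\rho\}$ has probability at least $3/4$.

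Each $M_j(T)$ is a centered Gaussian variable, with standard deviation $\sigma_j$ say. So $\mathbb P(|M_j(T)|\ge\sigma_j/2)\ge1/2$, and
$$
\rho\ge\sum_j\mathbb E\big[|M_j(T)|\,\mathbf 1_{\Omega_0}\big]\ge\frac18\sum_j\sigma_j .
$$
For $j\ge1$, (2) gives $\Phi_{jj}(r)\ge kr_j$, and (7) gives $\pi_j(t)\ge e^{-cT}p_j$. Thus $\sigma_j^2\ge kTe^{-cT}p_j$, and the claim follows. $\blacksquare$

## References

1. A. D. Barbour and M. J. Luczak, Central limit approximations for Markov population processes with countably many types, *Electron. J. Probab.* 17 (2012), no. 90, 1–16.
2. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
3. A. Budhiraja and E. Friedlander, Diffusion approximations for load balancing mechanisms in cloud storage systems, arXiv:1706.09914; *Adv. in Appl. Probab.* 51 (2019). Numbering refers to the 2017 preprint.
4. R. M. Dudley, *Uniform Central Limit Theorems*, Cambridge University Press, 1999.
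5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
6. C. Graham, Chaoticity on path space for a queueing network with selection of the shortest queue among several, *J. Appl. Probab.* 37 (2000).
7. C. Graham, Functional central limit theorems for a large network in which customers join the shortest of several queues, *Probab. Theory Related Fields* 131 (2005), 97–120; arXiv:math/0403538.
8. M. J. Luczak and J. R. Norris, Strong approximation for the supermarket model, *Ann. Appl. Probab.* 15 (2005).
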